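\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Second order spectra near isolated eigenvalues]{On the location and multiplicity of second order spectra near isolated eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
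A theorem of Boulton and Strauss states that, when a subspace $\cL$ nearly contains the eigenvectors of a group of isolated eigenvalues of a self-adjoint operator $A$, the second order spectrum relative to $\cL$ clusters at these eigenvalues with twice their multiplicities. We give a short proof, based on one scalar quadratic polynomial, one test vector and the argument principle. It needs only $\cL\subset\Dom(A)$ and gives an explicit radius for the clusters which is linear in the approximation error. We also correct a slip in the constant of the original statement.
\\\\
Keywords: second order spectrum, algebraic multiplicity, spectral pollution, projection methods.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a self-adjoint operator $A$ on a complex Hilbert space $\cH$ of infinite dimension. If an eigenvalue of $A$ lies in a gap of the essential spectrum, its Galerkin approximations may be accompanied by spurious ones. The second order relative spectrum, which goes back to Davies \cite{da}, avoids this difficulty. Shargorodsky \cite{sh} and Levitin and Shargorodsky \cite{ls} showed that each of its points encloses a point of $\Spec(A)$, and Boulton \cite{bo1,bo2} proved that it converges to the isolated eigenvalues of finite multiplicity.

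The main theorem of Boulton and Strauss \cite[Theorem~7]{bs} makes this convergence quantitative and accounts for multiplicity. If the relevant eigenvectors lie within $\delta$ of the test space in the graph norm of $A^2$, then an eigenvalue of multiplicity $m_j$ has exactly $2m_j$ second order spectral points within $O(\delta^{1/2})$ of it. The proof begins with a sectorial estimate in a spectral gap. It then moves the eigenvalues by a finite rank perturbation, in order to bound the inverse of the quadratic pencil. Finally it deforms the test space into one containing the eigenvectors, for which the Jordan chains of a linearisation are computed. Boulton and Hobiny \cite{bh} deduced from this theorem, by a M\"obius transformation, a localisation result in the graph norm of $A$. Strauss \cite{st} obtained the optimal order $O(\delta)$. His argument also moves the eigenvalues and bounds the pencil from below, and it goes on to study the spectral subspaces of a block operator matrix.

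The purpose of this paper is to prove the theorem without estimating the inverse of the pencil and without finding the spectral subspaces of a linearisation. We work with a single null vector $u$ of the pencil. Testing its equation against $u$ shows that $u$ has a substantial component in the eigenspace. Testing it against one more vector locates the second order spectral point, at once with the optimal order. For the multiplicity we deform the test space $\cL$ while keeping fixed the part of $\cL$ orthogonal to the eigenspace. At the end of this deformation the pencil is block diagonal, and the multiplicities are read off its determinant.

Some of the ingredients are borrowed. The idea of counting by a linear deformation of the test space is that of \cite{bs}. The identity \eqref{identity} below is known, and it occurs in the proof of \cite[Lemma~5]{bs}; see also \cite[Theorem~2.3]{bh}, and \cite{bb} for its use in the approximation of eigenvectors. Testing against eigenvectors, when these belong to $\cL$, is done in \cite[Lemma~5]{bs} and \cite[Lemma~4.3]{st}. The linear order of convergence is due to \cite{st}. What we add is the direct estimate in Lemma~\ref{locate} and the choice of deformation. No result from these papers is used in the proofs.

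Section~\ref{basics} recalls the definitions. Section~\ref{near} contains the proof of our main result, Theorem~\ref{main}. In Section~\ref{constants} we recover \cite[Theorem~7]{bs} with the constant that its proof provides. The constant printed in the statement of that theorem is a different one. We show that it is valid under an additional condition, and false in general. All numbering and all comments on \cite{bs} refer to its arXiv version.

\subsection{Notation}
Inner products are linear in the first entry. For real $a<b$, the open and closed discs in $\C$ with diameter $[a,b]$ are written $\D(a,b)$ and $\D[a,b]$. The letters $\cL$ and $\cN$ always stand for finite-dimensional subspaces of $\Dom(A)$. For $z\in\C$ and $u,v\in\Dom(A)$ we put
\[
 q_z(u,v)=\langle (A-z)u,(A-\overline z)v\rangle
 =\langle Au,Av\rangle-2z\langle Au,v\rangle+z^2\langle u,v\rangle .
\]

\section{Second order spectra and their multiplicity}\label{basics}

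\begin{definition}[See \cite{ls}]
A point $z\in\C$ belongs to the second order spectrum $\Spec_2(A,\cL)$ if there is a non-zero $u\in\cL$ such that
\begin{equation}\label{null}
 q_z(u,v)=0\qquad\text{for all }v\in\cL .
\end{equation}
\end{definition}

Given a basis $b_1,\dots,b_n$ of $\cL$, write
\[
 Q(z)=\big[q_z(b_k,b_j)\big]_{j,k=1}^n=B-2zL+z^2M ,
\]
where $M$ is the invertible Gram matrix of the basis. Then $\Spec_2(A,\cL)$ is the set of zeros of $\det Q(z)$. In \cite[Definition~2]{bs} the algebraic multiplicity of one of its points is defined to be the algebraic multiplicity of that point as an eigenvalue of
\[
 \cT=\begin{pmatrix}0&I\\-M^{-1}B&2M^{-1}L\end{pmatrix}.
\]
Taking a Schur complement gives $\det(z-\cT)=\det Q(z)/\det M$. The algebraic multiplicity is therefore the order of the zero of $\det Q(z)$, in any basis of $\cL$.

\section{Clustering at the discrete spectrum}\label{near}

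\subsection{Location of second order spectral points}
From now on $a<b$ are real numbers outside $\Spec(A)$, and
\[
 (a,b)\cap\Spec(A)=\Sigma=\{\lambda_1<\dots<\lambda_s\},\qquad s\ge1,
\]
where $\lambda_j$ is an eigenvalue of finite multiplicity $m_j$. Let $m=m_1+\dots+m_s$. Let $\cE$ be the sum of the corresponding eigenspaces, $E$ the orthogonal projection onto $\cE$, and $\cB=\{u_1,\dots,u_m\}$ an orthonormal basis of $\cE$ made of eigenvectors. Put
\[
 c=\frac{a+b}2,\qquad r=\frac{b-a}2,\qquad
 d=\dist\big(\{a,b\},\Spec(A)\setminus\Sigma\big)>0,\qquad
 \theta=\sqrt{1-\frac{r^2}{(r+d)^2}} .
\]
The spectrum of $A$ on $\cE^\perp$ is at distance at least $r+d$ from $c$. We measure errors in the norm
\[
 \|v\|_*=\|(A-c)v\|+r\|v\| ,
\]
which is equivalent to the graph norm of $A$. Note that $\|(A-\overline z)v\|\le\|v\|_*$ for all $z\in\D[a,b]$.

\begin{lemma}\label{locate}
Let $z\in\D[a,b]$ and let $u\in\cL$ be a unit vector satisfying \eqref{null}.
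\begin{itemize}
\item[(i)] We have $\|Eu\|\ge\theta$.
\item[(ii)] If for each $w\in\cE$ there is $v\in\cL$ with $\|w-v\|_*\le\eta\|w\|$, then $\dist(z,\Sigma)\le2\eta/\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The monic quadratic polynomial $x\mapsto q_x(u,u)$ vanishes at $z$, and for real $x$ it equals $\|(A-x)u\|^2\ge0$. So it has real coefficients and any real root is double. It must then be $(x-z)(x-\overline z)$, that is,
\begin{equation}\label{identity}
 \|(A-x)u\|=|z-x|\qquad\text{for all }x\in\R .
\end{equation}
Taking $x=c$ gives $(r+d)\|u-Eu\|\le\|(A-c)u\|\le r$, which is (i).

For (ii), let $\rho=\dist(z,\Sigma)=|z-\lambda_j|$. By \eqref{identity},
\[
 \|(A-z)u\|\le\|(A-\lambda_j)u\|+\rho=2\rho .
\]
Take $w=(A-z)^2Eu\in\cE$, and let $v\in\cL$ be as in the hypothesis. Since $(A-\overline z)^2w\in\cE$, we have $q_z(u,w)=\langle Eu,(A-\overline z)^2w\rangle=\|w\|^2$. Since $q_z(u,v)=0$,
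\[
 \|w\|^2=q_z(u,w-v)\le\|(A-z)u\|\,\|w-v\|_*\le2\rho\eta\|w\| .
\]
On the other hand $\|w\|\ge\rho^2\|Eu\|\ge\rho^2\theta$. Hence $\rho^2\theta\le2\rho\eta$.
\end{proof}

\subsection{Main result}
With $\lambda_0=a$ and $\lambda_{s+1}=b$, let
\[
 \varepsilon_0=\frac12\min_{0\le j\le s}(\lambda_{j+1}-\lambda_j).
\]
Since $s\ge1$, we have $\varepsilon_0\le r/2$.

\begin{theorem}\label{main}
Let $\cL\subset\Dom(A)$ and
\[
 \eta=\Big(\sum_{k=1}^m\min_{v\in\cL}\|u_k-v\|_*^2\Big)^{1/2}.
\]
If $2\eta/\theta<\varepsilon\le\varepsilon_0$, then
\[
 \Spec_2(A,\cL)\cap\D[a,b]\subset\bigcup_{j=1}^s\D(\lambda_j-\varepsilon,\lambda_j+\varepsilon),
\]
and the points of $\Spec_2(A,\cL)$ in $\D(\lambda_j-\varepsilon,\lambda_j+\varepsilon)$ have total algebraic multiplicity $2m_j$.
\end{theorem}

\begin{proof}
Let $v_k\in\cL$ attain the $k$-th minimum, and let $y_1,\dots,y_l$ be a basis of $\cN=\cL\cap\cE^\perp$. For $t\in[0,1]$ put
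\[
 v_k(t)=u_k+t(v_k-u_k),\qquad
 \cL_t=\Span\{v_1(t),\dots,v_m(t),y_1,\dots,y_l\}.
\]
If $w=\sum\alpha_ku_k\in\cE$ and $w_t=\sum\alpha_kv_k(t)\in\cL_t$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{close}
 r\|w-w_t\|\le\|w-w_t\|_*\le\eta\|w\| .
\end{equation}
As $\eta<r$, a non-zero $w$ satisfies $\|w-w_t\|<\|w\|$, and so $w_t\notin\cE^\perp$. Hence the $m+l$ vectors spanning $\cL_t$ are linearly independent. Moreover $\cL_1=\cL$, because $\cL_1\subset\cL$ and $\cN$, the kernel of $E$ on $\cL$, has codimension at most $m$ in $\cL$.

By \eqref{close} and Lemma~\ref{locate}(ii),
\begin{equation}\label{inside}
 \dist(z,\Sigma)<\varepsilon\qquad\text{for all }z\in\Spec_2(A,\cL_t)\cap\D[a,b]\text{ and }t\in[0,1].
\end{equation}
The case $t=1$ is the first assertion.

Let $Q_t(z)$ be the matrix of $q_z$ in the above basis of $\cL_t$. Its determinant is a polynomial in $t$ and $z$. The circle $|z-\lambda_j|=\varepsilon$ lies in $\D[a,b]$ and its points are at distance $\varepsilon$ from $\Sigma$. By \eqref{inside}, $\det Q_t$ has no zero on this circle. The argument principle then shows that the number of zeros inside it is the same for $t=1$ as for $t=0$. Now $\cL_0=\cE\oplus\cN$, and the $u_k$ are orthonormal eigenvectors orthogonal to $\cN$. Thus $Q_0(z)$ is block diagonal and
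\[
 \det Q_0(z)=\det Q_{\cN}(z)\prod_{i=1}^s(z-\lambda_i)^{2m_i},
\]
where $Q_{\cN}(z)$ is the matrix of $q_z$ on $\cN$, with determinant $1$ if $\cN=\{0\}$. Since $E$ vanishes on $\cN$, Lemma~\ref{locate}(i) shows that $\det Q_{\cN}$ has no zero in $\D[a,b]$. The number of zeros inside the circle is therefore $2m_j$.
\end{proof}

\section{The constants of Boulton and Strauss}\label{constants}

The hypothesis of \cite[Theorem~7]{bs} is that $\cL\subset\Dom(A^2)$ and
\begin{equation}\label{old}
 \max_{1\le k\le m}\,\min_{v\in\cL}\|u_k-v\|_{\Dom(A^2)}<\kappa\varepsilon^2,
\end{equation}
where $\|v\|_{\Dom(A^2)}^2=\|v\|^2+\|Av\|^2+\|A^2v\|^2$ and $0<\varepsilon<\min\{m^{-1/4}\kappa^{-1/2},\varepsilon_0\}$. Its conclusions are those of Theorem~\ref{main}, with $\D(a,b)$ in place of $\D[a,b]$. The constant is $\kappa=d^2/\gamma$, where $\gamma$ is attached to an interval $(\alpha,\beta)$ by
\[
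 \gamma(\alpha,\beta)=2\sqrt5\,m(\beta-\alpha)^2
 \Big[\big(1+\max\{|\alpha|,|\beta|\}\big)^2+(\beta-\alpha)^2(2\sqrt5\,s+8)\Big].
\]
The statement in \cite{bs} points to $\gamma(a,b)$. Its proof applies \cite[Lemma~4]{bs} on the interval $(a-d,b+d)$, and so the constant it provides is $\gamma(a-d,b+d)$. We treat both. Let $K=1+\max\{|a|,|b|\}=1+|c|+r$.

\begin{corollary}\label{original}
Let $0<\varepsilon\le\varepsilon_0$ and let $\cL\subset\Dom(A^2)$ satisfy \eqref{old}. The conclusions of Theorem~\ref{main} hold in each of the following cases:
\begin{itemize}
\item[(i)] $\kappa=d^2/\gamma(a-d,b+d)$;
\item[(ii)] $\kappa=d^2/\gamma(a,b)$ and $d\le\frac32(b-a)$;
\item[(iii)] $\kappa>0$ is arbitrary and $2\sqrt m\,K\kappa\varepsilon\le\theta$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\|v\|_*\le K\|v\|_{\Dom(A^2)}$, condition \eqref{old} gives $\eta<\sqrt m\,K\kappa\varepsilon^2$. In case (iii) this yields $2\eta/\theta<\varepsilon$, so Theorem~\ref{main} applies.

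In cases (i) and (ii) we have $\gamma\ge m(r+d)^2K^2$; for (ii), use $(r+d)^2\le16r^2<8\sqrt5\,r^2$. As $2\varepsilon\le r<K$,
\[
 2\sqrt m\,K\kappa\varepsilon\le\frac{mK^2d^2}{\gamma}\le\frac{d^2}{(r+d)^2}\le\theta^2\le\theta ,
\]
and we are in case (iii).
\end{proof}

Case (i) is the theorem of Boulton and Strauss with the constant from its proof, and without the restriction $\varepsilon<m^{-1/4}\kappa^{-1/2}$. Cases (ii) and (iii) show that the printed constant is also admissible if $d\le\frac32(b-a)$, or if $\varepsilon$ is small enough. Some such condition is necessary.

\begin{example}
Let $\{e_k\}_{k\ge0}$ be an orthonormal basis of $\cH$ and let $Ae_k=ke_k$, on the maximal domain. Take $(a,b)=(-r,r)$ with $0<r<1$, so that $\Sigma=\{0\}$, $m=1$ and $d=1-r$. Let $\cL=\Span\{e_0+\tau e_1\}$ with $\tau>0$. Then
\[
 \det Q(z)=z^2+\tau^2(1-z)^2 ,
\]
and $\Spec_2(A,\cL)$ is a conjugate pair of modulus $\tau/\sqrt{1+\tau^2}$.

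Choose $r=10^{-3}$, $\varepsilon=r/3$, $\tau=r/2$ and $\kappa=d^2/\gamma(a,b)$. Then $\gamma(a,b)/r^2$ lies between $17$ and $18$, and so $\frac1{200}<\kappa\varepsilon^2<\frac1{100}$. In particular $\varepsilon<\min\{\kappa^{-1/2},\varepsilon_0\}$. The left side of \eqref{old} is at most $\sqrt3\,\tau<10^{-3}$, so \eqref{old} holds. However, both points of $\Spec_2(A,\cL)$ satisfy $\varepsilon<|z|<r$. Both conclusions therefore fail for this value of $\kappa$.

For general $r$ and $\tau$ we have $\eta\le(1+r)\tau$ and $\theta=\sqrt{1-r^2}$. Letting $r\to0$ and $\tau/r\to0$ shows that the radius $2\eta/\theta$ in Theorem~\ref{main} is sharp up to a factor of at most $2$.
\end{example}

\end{document}
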